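\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newcommand{\co}[1]{\langle #1\rangle}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{The Tutte polynomial distinguishes series-parallel posets of width at most seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Tutte polynomial of a finite poset counts its filters by size and by number of minimal elements. A conjecture of Gordon and McMahon states that this polynomial distinguishes series-parallel posets. We prove the conjecture for all such posets of width at most seven, as well as for families of unbounded width. The full conjecture remains open. The proof rests on two results which hold in every width. First, the polynomial of a connected series-parallel poset has an irreducible factor of more than half its degree, and this factor alone determines the sizes of the ordinal summands of the poset. Second, if the polynomial of a connected series-parallel poset is divisible by that of a smaller series-parallel poset, then their widths differ by at least four. We end by describing what a counterexample would have to look like.
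\end{abstract}

\begin{flushleft}
\small {\bf Keywords:} antichain, greedoid, irreducible polynomial, order ideal, series-parallel poset, Tutte polynomial, width\\[5pt]
{\bf 2020 AMS subject classification:} 06A07 (Primary) 05A15, 05B35, 05C31 (Secondary)
\end{flushleft}

\section{Introduction}

This paper concerns the extent to which a partially ordered set (poset) can be recovered from a two-variable generating function for its order ideals. All posets will be finite. We write $\#P$ for the cardinality of $P$, $P^*$ for its dual, and $w(P)$ for its {\em width}, the largest size of an antichain. The disjoint union of $A$ and $B$ is $A+B$. Their {\em ordinal sum} $A\oplus B$ is obtained from $A+B$ by putting every element of $A$ below every element of $B$. A poset is {\em series-parallel} if it can be built from single points using these two operations. See Stanley~\cite{sta} for other terminology.

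For $S\subseteq P$, let $r(S)$ be the size of the largest lower order ideal contained in $S$. The {\em Tutte polynomial} of $P$ is
$$
f(P;q,z)=\sum_{S\subseteq P} q^{\#P-r(S)}z^{\#S-r(S)}.
$$
This is a special case of the greedoid polynomial of Gordon and McMahon~\cite{GM}, and it was studied by Gordon~\cite{gor1,gor2}. We will work with an equivalent sum over antichains. Given an antichain $X$, let $d(X)$ be the number of elements strictly below some element of $X$, and put
$$
F_P(t,x)=\sum_X t^{d(X)}x^{\#X}.
$$
Grouping the sets $S$ by the largest ideal they contain gives $f(P;q,z)=F_{P^*}(q(z+1),q)$. So $f(P)$ and $F_{P^*}$ determine each other. For example, if $C_k$ denotes the chain with $k$ elements and $P=(C_1+C_2)\oplus(C_1+C_1)$, then
\begin{equation}\label{example}
F_P=1+(2+t+2t^3)x+(1+t+t^3)x^2.
\end{equation}

Gordon and McMahon~\cite{GM} showed that their polynomial distinguishes rooted arborescences. Gordon~\cite{gor2} showed that it distinguishes the members of several subclasses of series-parallel posets. The general problem was recently taken up by Luo, Wu, and Lai~\cite{LWL}, who attribute the following statement to Gordon and McMahon and record it as open.

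\begin{conj}\label{GMconj}
If $P$ and $Q$ are series-parallel and $f(P)=f(Q)$, then $P\cong Q$.
\end{conj}

Ordinal sums are easy to read off from $F_P$, and disjoint unions correspond to products. So the conjecture would follow from unique factorization, as in~\cite{GM}, if $F_P$ were known to be irreducible for every connected series-parallel $P$. We do not prove this, nor do we prove Conjecture~\ref{GMconj} in full. Instead, we restrict the possible factorizations enough to obtain the following.

\begin{thm}\label{seven}
Let $P$ and $Q$ be series-parallel with $w(P)\le7$. If $f(P)=f(Q)$, then $P\cong Q$.
\end{thm}

Our argument also applies to many posets of large width. A connected series-parallel poset with at least two elements is an ordinal sum of two or more {\em blocks}, each of which is a point or is disconnected. Define the {\em pieces} of a series-parallel poset recursively. A point is its own only piece. Otherwise, the pieces of $P$ are $P$ itself together with the pieces of its blocks if $P$ is connected, or of its components if it is not. Call a disconnected series-parallel poset {\em tame} if at least one of the following holds.
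\begin{enumerate}[label=T\arabic*]
\item\label{T1} Its width is at most $7$.
\item\label{T2} It has exactly two components, and one of them is a chain.
\item\label{T3} Each component has width at most $3$, or a least element, or a greatest element.
\end{enumerate}
Note that the second component in~\ref{T2} is arbitrary. Theorem~\ref{seven} is a special case of our main result.

\begin{thm}\label{main}
Let $P$ and $Q$ be series-parallel, and suppose that every disconnected piece of $P$ is tame. If $f(P)=f(Q)$, then $P\cong Q$.
\end{thm}

One ingredient is a divisibility theorem with no hypothesis on the width.

\begin{thm}\label{div}
Let $P$ and $R$ be series-parallel, with $P$ connected and $1\le\#R<\#P$. If $F_R$ divides $F_P$, then $w(P)\ge w(R)+4$.
\end{thm}

The paper is organized as follows. In Section~\ref{dom} we show that $F_P$ has one large irreducible factor when $P$ is connected, and that this factor determines $\#P$. Theorem~\ref{div} is proved in Section~\ref{pdiv}, and Theorem~\ref{main} in Section~\ref{pmain}. The last section contains comments and open questions.

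\section{The dominant factor}\label{dom}

We write $[k]=1+t+\dots+t^{k-1}$ and $m_+=\max\{m,0\}$. The coefficient of $t^i$ in a polynomial $p(t)$ is denoted by $p\co{i}$. The degree of a polynomial in $\Q[t,x]$ will mean its total degree. Throughout,
$$
y=x+1-t.
$$

\subsection{Admissible polynomials}

Call $G\in\Q[t,x]$ {\em admissible} if
$$
G(t,0)=1\quad\text{and}\quad G(t,t-1)=t^{\deg G}.
$$
Its {\em width} $w(G)$ is its degree in $x$, and $L_G(t)$ denotes the coefficient of $x^{w(G)}$.

Every factor $G$ of an admissible polynomial is admissible once it is scaled to have constant term $1$. Indeed, $G(t,0)$ divides $1$, so it equals $1$. Also $G(t,t-1)=ct^k$ with $k\le\deg G$, and setting $t=1$ gives $c=1$. The same holds for the complementary factor, and adding the two exponents forces $k=\deg G$. We will always scale factors in this way.

If $G$ is admissible of degree $g$, then $G-1-x[g]$ vanishes at $x=0$ and at $x=t-1$. So there is a unique polynomial $K_G$, of degree at most $g-2$, such that
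\begin{equation}\label{K}
G=1+x[g]+xyK_G.
\end{equation}
In particular, an admissible polynomial of width $1$ is $1+x[g]=F_{C_g}$, and the only one of width $0$ is $1$. We will make constant use of
$$
\ell_G(t)=K_G(t,0)\quad\text{and}\quad u_G(t)=K_G(t,t-1).
$$
Differentiating~\eqref{K} with respect to $x$ gives
\begin{equation}\label{der}
\partial_xG(t,0)=[g]+(1-t)\ell_G,\qquad \partial_xG(t,t-1)=[g]+(t-1)u_G.
\end{equation}
So, if $H$ is admissible of degree $h$, the product rule yields
\begin{equation}\label{prod}
\ell_{GH}=\ell_G+\ell_H+[g][h],\qquad u_{GH}=t^hu_G+t^gu_H+[g][h].
\end{equation}
We record that if $h\le g$ and $0\le i\le g+h-1$, then
\begin{equation}\label{trap}
([g][h])\co{i}=\min\{i+1,\ h,\ g+h-1-i\}=h-(h-1-i)_+-(i+1-g)_+.
\end{equation}

Finally, define the {\em dual} of $G$ to be $G^*=t^gG(1/t,y/t)$. Direct substitution shows that $G\mapsto G^*$ is an involution on admissible polynomials which preserves degrees and products. It therefore preserves irreducibility. It also fixes $1+x[g]$, and $K_{G^*}=t^{g-2}K_G(1/t,y/t)$. Setting $x=0$, we get
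\begin{equation}\label{flip}
u_G\co{i}=\ell_{G^*}\co{g-2-i}.
\end{equation}

\subsection{The polynomials of posets}

Suppose $\#A=a$ and $\#B=b$. Directly from the definition,
\begin{equation}\label{rec}
F_{A+B}=F_AF_B,\qquad F_{A\oplus B}=F_A+t^a(F_B-1).
\end{equation}
Starting from $F_{C_1}=1+x$, induction shows that if $P$ is series-parallel, then $F_P$ is admissible of degree $\#P$ and
\begin{equation}\label{dual}
F_{P^*}=(F_P)^*.
\end{equation}
For the latter, note that the dual of $F_A+t^a(F_B-1)$ is $(F_B)^*+t^b((F_A)^*-1)$. Up to the change of variables, the recurrences~\eqref{rec} and the duality formula are due to Gordon~\cite{gor1,gor2}. By~\eqref{dual}, for series-parallel posets the equations $f(P)=f(Q)$ and $F_P=F_Q$ are equivalent.

Clearly $w(F_P)=w(P)$. We abbreviate $K_{F_P}$ to $K_P$, and similarly for $\ell_P$, $u_P$, and $L_P$. Note that $L_P$ has nonnegative coefficients. For $v\in P$, let $d(v)$ and $e(v)$ be the numbers of elements strictly below and strictly above $v$, respectively. Call $a$ a {\em cut} of $P$ if $P=A\oplus B$ with $A,B$ nonempty and $\#A=a$. In that case~\eqref{rec} gives
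\begin{equation}\label{Ksum}
K_P=K_A+t^aK_B,\quad\text{where } \deg K_A\le a-2.
\end{equation}

\begin{lem}\label{count}
Let $P$ be series-parallel with $\#P=n$. For $0\le i\le n-1$ we have
\begin{align}
\ell_P\co{i}&=\#\{v\mid d(v)\le i\}-(i+1)=n-1-i-\#\{v\mid d(v)>i\},\label{lP}\\
u_P\co{i}&=i+1-\#\{v\mid e(v)\ge n-1-i\}.\label{uP}
\end{align}
Both $\ell_P$ and $u_P$ have nonnegative coefficients. Furthermore, an integer $a$ with $1\le a<n$ is a cut of $P$ if and only if $\ell_P\co{a-1}=0$.
\end{lem}
\begin{proof}
We have $\partial_xF_P(t,0)=\sum_v t^{d(v)}$, so~\eqref{lP} follows from~\eqref{der}. The first $i+1$ elements of a linear extension all satisfy $d(v)\le i$, which gives nonnegativity. The statements about $u_P$ follow from~\eqref{flip} and~\eqref{dual}, with both sides of~\eqref{uP} being zero when $i=n-1$.

If $a$ is a cut, then $\ell_P\co{a-1}=0$ by~\eqref{Ksum}. Conversely, suppose that the ideal $A=\{v\mid d(v)\le a-1\}$ has exactly $a$ elements. A minimal element of $P-A$ has at least $a$ elements below it, all of which lie in $A$. So it is above all of $A$, and $P=A\oplus(P-A)$.
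\end{proof}

In example~\eqref{example} we have $K_P=\ell_P=1+t+t^3$, and the missing term $t^2$ reveals the cut $a=3$.

\subsection{A factor of large degree}

\begin{prop}\label{big}
Let $P=A\oplus B$ be series-parallel, with $\#A=a\ge1$ and $\#B=b\ge1$.
\begin{enumerate}[label=(\alph*)]
\item We have $F_P=GH$, where $G$ is irreducible and $\deg H<\min\{a,b\}$.
\item If $F_{C_h}$ divides $H$, then $2h\le\min\{a,b\}$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $D=\max_v d(v)$ and write $D=a+U$, where $U\ge0$. Every antichain $X$ lies in $A$ or in $B$, and in either case
\begin{equation}\label{slope}
d(X)\le a+U\cdot\#X.
\end{equation}
Give $t^ix^j$ the weight $i-Dj$. By~\eqref{slope}, antichains with two or more elements contribute terms of negative weight. So the sum of the terms of largest weight in $F_P$ is $1+c\,t^Dx$ for some $c>0$, and this polynomial is irreducible. Taking the terms of largest weight respects products. It follows that some irreducible factor $G$ of $F_P$ contains the monomial $t^Dx$. Thus $\deg G\ge D+1>a$.

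Applying the same argument to $P^*=B^*\oplus A^*$ and dualizing, we find an irreducible factor of $F_P$ of degree greater than $b$. Since $\deg F_P=a+b$, the two factors must coincide. So $\deg G>\max\{a,b\}$, which proves (a).

(b) Now give $t^ix^j$ the weight $i-Uj$. By~\eqref{slope}, the largest weight in $F_P$ is at most $a$, while $G$ has a term of weight $a$. The largest weight is additive over products, and it is nonnegative for a polynomial with constant term $1$. So the largest weight in $F_{C_h}=1+x[h]$ is $0$, that is, $h\le U+1$. We also have $h\le a+b-\deg G\le b-U-1$. Adding gives $2h\le b$, and $2h\le a$ follows by duality.
\end{proof}

So if $P$ is connected and series-parallel, then $F_P$ has a unique irreducible factor of degree greater than $\#P/2$. We call it the {\em dominant factor} of $P$. It is $1+x$ if $P$ is a point, and it has degree at least $2$ otherwise. By uniqueness, it does not depend on the cut used in Proposition~\ref{big}.

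\begin{prop}\label{size}
Two connected series-parallel posets with the same dominant factor have the same cardinality and the same cuts.
\end{prop}
\begin{proof}
We may assume that neither poset is a point. Write $F_P=GH$ and $F_Q=GH'$, where $G$ is the dominant factor. Let $G,H,H'$ have degrees $g,h,h'$, and assume $h'\le h$. Let $a$ be a cut of $P$. Then $h'\le h<a<g$ by Proposition~\ref{big}. The polynomials $\ell_H$ and $\ell_{H'}$ have degree less than $a-1$. So~\eqref{prod} and~\eqref{trap} give
$$
0=\ell_P\co{a-1}=\ell_G\co{a-1}+h
\quad\text{and}\quad
0\le\ell_Q\co{a-1}=\ell_G\co{a-1}+h'.
$$
Hence $h'=h$, and $a$ is a cut of $Q$ by Lemma~\ref{count}. Now that $h=h'$, we may exchange the roles of $P$ and $Q$.
\end{proof}

\section{Proof of the divisibility theorem}\label{pdiv}

Let $P$ and $R$ be as in Theorem~\ref{div}, and write
$$
F_P=E\,F_R,\qquad h=\#R,\qquad g=\deg E.
$$
We must show that $w(E)\ge4$. The idea is that certain coefficients attached to $E$ have a forced sign just below a cut of $P$.

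Write $P=A\oplus B$ with $\#A=a\ge1$ and $\#B=b\ge1$. If the dominant factor of $P$ divided $F_R$, then it would divide the polynomial of some component of $R$. Because of its degree, it would be the dominant factor of that component. This contradicts Proposition~\ref{size}, since $\#R<\#P$. So Proposition~\ref{big} gives
\begin{equation}\label{small}
h<\min\{a,b\}\quad\text{and}\quad g>\max\{a,b\}.
\end{equation}
Put $T=[g][h]$. Equation~\eqref{prod} reads
\begin{equation}\label{E}
\ell_E=\ell_P-\ell_R-T,\qquad t^hu_E=u_P-t^gu_R-T.
\end{equation}
From~\eqref{Ksum} and Lemma~\ref{count}, applied to $A$ and $B$, we obtain
\begin{equation}\label{near}
\ell_P\co{a-1-i}\le i\quad\text{and}\quad u_P\co{a-1+i}\le i\qquad\text{for all } i\ge0,
\end{equation}
as well as
\begin{equation}\label{area}
\sum_{i\le a-1}\ell_P\co{i}=K_A(1,0)=\sum_{i\le a-1}u_P\co{i}.
\end{equation}

\subsection{Two sign conditions}

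In both of the following lemmas we write $j=a-1-s$ and $r=h-s$, so that $j+h=a-1+r$.

\begin{lem}\label{neg}
For $0\le s\le h-1$ we have $\ell_E\co{j}+u_E\co{j}<0$.
\end{lem}
\begin{proof}
By~\eqref{trap} and~\eqref{small},
$$
T\co{j}=\min\{a-s,h\}\ge r\quad\text{and}\quad T\co{j+h}=\min\{h,b-r\}\ge s+1.
$$
The coefficients of $\ell_R$ and $u_R$ are nonnegative. So~\eqref{E} and~\eqref{near} give $\ell_E\co{j}\le s-r$ and $u_E\co{j}\le r-s-1$.
\end{proof}

\begin{lem}\label{pos}
For $1\le s\le h$ we have $\sum_{i\le j}\bigl(\ell_E\co{i}-u_E\co{i}\bigr)>0$.
\end{lem}
\begin{proof}
Denote the sum by $\Sigma$, and let $k=j+h-g$. Note that $0\le j\le g-2$, so that $k\le h-2$. We sum the coefficients of the first equation in~\eqref{E} up to $t^j$, and those of the second up to $t^{j+h}$. By~\eqref{near} and~\eqref{area},
$$
\sum_{i\le j}\ell_P\co{i}-\sum_{i\le j+h}u_P\co{i}\ge-\binom{s}{2}-\binom{r+1}{2}.
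$$
Therefore
\begin{equation}\label{Sigma}
\Sigma\ge\sum_{i=j+1}^{j+h}T\co{i}-\sum_{i=0}^{j}\ell_R\co{i}+\sum_{i=0}^{k}u_R\co{i}-\binom{s}{2}-\binom{r+1}{2},
\end{equation}
where a sum from $0$ to $k$ is empty if $k<0$. Equations~\eqref{trap}, \eqref{lP}, and~\eqref{uP} evaluate the three sums:
\begin{align*}
\sum_{i=j+1}^{j+h}T\co{i}&=h^2-\sum_{i>j}(h-1-i)_+-\sum_{i=0}^k(i+1),\\
\sum_{i=0}^{j}\ell_R\co{i}&=\sum_{i=0}^j(h-1-i)_+-\sum_{v\in R}\min\{d(v),j+1\},\\
\sum_{i=0}^{k}u_R\co{i}&=\sum_{i=0}^k(i+1)-\sum_{v\in R}\bigl(e(v)-(h-2-k)\bigr)_+.
\end{align*}
Here $d$ and $e$ are computed in $R$. By~\eqref{small} we have $h-2-k=b-h+s-1\ge s$. Also
$$
h^2-\binom h2-\binom s2-\binom{r+1}2=s(r+1).
$$
Substituting into~\eqref{Sigma} gives
\begin{equation}\label{last}
\Sigma\ge s(r+1)+\sum_{v\in R}\min\{d(v),j+1\}-\sum_{v\in R}(e(v)-s)_+.
\end{equation}

To compare the last two sums, let $I$ consist of the first $r$ elements of a linear extension of $R$, and let $N$ be the number of pairs $v<v'$ in $I$. Every $v\in I$ has $d(v)<r<a-s=j+1$. So the first sum is at least $\sum_{v\in I}d(v)=N$. In the second sum, the $s$ elements outside $I$ contribute nothing. An element $v\in I$ contributes at most the number of elements of $I$ above it. So the second sum is at most $N$. Now~\eqref{last} gives $\Sigma\ge s(r+1)>0$.
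\end{proof}

\subsection{The leading coefficient}

\begin{proof}[Proof of Theorem~\ref{div}]
Lemma~\ref{neg} shows that $K_E\ne0$. So, by~\eqref{K}, we have $w(E)=2+\deg_xK_E$, and $L_E$ is the leading coefficient of $K_E$ as a polynomial in $x$. We also have $L_P=L_EL_R$. Here $L_R$ is nonzero, has nonnegative coefficients, and has degree at most $h-1$.

Suppose that $w(E)=2$. Then $L_E=K_E=\ell_E=u_E$. By Lemma~\ref{neg},
$$
L_P\co{a-1}=\sum_{s=0}^{h-1}L_R\co{s}\,L_E\co{a-1-s}<0,
$$
which is impossible.

Suppose that $w(E)=3$. Then $K_E=\ell_E+xL_E$, and setting $x=t-1$ gives $L_E=(\ell_E-u_E)/(1-t)$. So the sums in Lemma~\ref{pos} are coefficients of $L_E$, and
$$
L_P\co{a-2}=\sum_{s=1}^{h}L_R\co{s-1}\,L_E\co{a-1-s}>0.
$$
But $w(P)=3+w(R)\ge4$. An antichain $X$ of size $w(P)$ therefore has $d(X)\le a-4$ if it lies in $A$, and $d(X)\ge a$ if it lies in $B$. So $L_P\co{a-2}=0$, a contradiction. Hence $w(E)\ge4$.
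\end{proof}

\begin{cor}\label{irr}
Let $P$ be connected and series-parallel. If $w(P)\le3$, or if $P$ has a least or a greatest element, then $F_P$ is irreducible.
\end{cor}
\begin{proof}
A reducible admissible polynomial of width at most $3$ has a proper factor of width $1$, which is the polynomial of a chain. Theorem~\ref{div} would then give $w(P)\ge5$. If $P$ has a least or a greatest element and is not a point, apply Proposition~\ref{big}(a) with $\min\{a,b\}=1$.
\end{proof}

The case of a least or greatest element is the kind of irreducibility used in the earlier work~\cite{GM,gor1,gor2}, and we claim no novelty for it.

\section{Proof of the main theorem}\label{pmain}

\subsection{Exchanging a chain}

We first show that a chain factor cannot be traded for the polynomial of another poset. There is no restriction on the widths involved.

\begin{prop}\label{chain}
Let $P_1$ and $Q_1$ be connected series-parallel posets with the same dominant factor $G$. Let $R$ be series-parallel with $\#R=h\ge1$, and suppose that
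$$
F_{P_1}=E\,F_R\quad\text{and}\quad F_{Q_1}=E\,F_{C_h}
$$
for some multiple $E$ of $G$. Then $R$ is a chain.
\end{prop}
\begin{proof}
Neither $P_1$ nor $Q_1$ is a point, so by Proposition~\ref{size} they have a common cut $a$. Let $g=\deg E$. Proposition~\ref{big} gives $2h\le a<g$. For $0\le s\le h$ we then have $([g][h])\co{a-1-s}=h$. Since $\ell_{C_h}=0$, equations~\eqref{prod} and~\eqref{near}, applied to $Q_1$, give
\begin{equation}\label{lE}
\ell_E\co{a-1-s}\le s-h\qquad\text{for }0\le s\le h.
\end{equation}
Subtracting the two equations in the hypothesis and dividing by $xy$, we get
\begin{equation}\label{diff}
K_{P_1}-K_{Q_1}=E\,K_R.
\end{equation}

Given $Z\in\Q[t,x]$, divide $Z$ by $xy$, viewed as a monic polynomial in $x$. Let $Z^\circ$ be the quotient evaluated at $x=0$. This operation is $\Q[t]$-linear. It sends $1$ and $x$ to $0$, and it sends $x^i$ to $(t-1)^{i-2}$ for $i\ge2$, so it does not increase degrees. By~\eqref{Ksum}, the coefficient of $t^{a-1}$ vanishes in both $K_{P_1}^\circ$ and $K_{Q_1}^\circ$. So it vanishes in $(EK_R)^\circ$.

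To compute this coefficient, write $K_R=\ell_R+x\,p(t)+xyJ$, where $\deg p\le h-3$ and $\deg J\le h-4$. Using $E=1+x[g]+xyK_E$ and $x^2=xy+(t-1)x$, we find that
$$
(EK_R)^\circ=\ell_E\ell_R+[g]\,p+J(t,0).
$$
The last term has degree less than $a-1$. The middle term contributes $p(1)$ to the coefficient of $t^{a-1}$, since $\deg p\le a-1\le g-1$. Setting $t=1$ in~\eqref{K} shows that $p(1)$ is the coefficient of $x^3$ in $F_R(1,x)$. In other words, it is the number $N_3$ of three-element antichains of $R$. Together with~\eqref{lE}, this gives
\begin{equation}\label{N3}
0=N_3+\sum_{s=0}^{h-2}\ell_R\co{s}\,\ell_E\co{a-1-s}\le N_3-\sum_{s=0}^{h-2}(h-s)\,\ell_R\co{s}.
\end{equation}

Let $v_1,\dots,v_h$ be a linear extension of $R$. Let $c_i=i-1-d(v_i)$ be the number of earlier elements which are incomparable with $v_i$. Counting antichains by their last element gives $N_3\le\sum_i\binom{c_i}2$. On the other hand, \eqref{lP} says that $\ell_R\co{s}$ is the number of $i$ with $d(v_i)\le s\le i-2$. So
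$$
\sum_{s=0}^{h-2}(h-s)\,\ell_R\co{s}\ge\sum_{i=1}^h\ \sum_{s=d(v_i)}^{i-2}(i-s)=\sum_{i=1}^h\left(\binom{c_i}2+2c_i\right)\ge N_3+2\sum_{i=1}^h c_i.
$$
Comparing with~\eqref{N3}, every $c_i$ is zero, and $R$ is a chain.
\end{proof}

\subsection{Recovering the components}

\begin{lem}\label{match}
Let $P$ and $Q$ be nonempty series-parallel posets with $F_P=F_Q$. Suppose that no component of $P$ has the same polynomial as a component of $Q$. Then $P=P_1+R$ and $Q=Q_1+R'$, where
\begin{enumerate}[label=(\alph*)]
\item $P_1$ and $Q_1$ are connected and have the same dominant factor, cardinality, and cuts;
\item $F_{P_1}$ and $F_{Q_1}$ are both reducible;
\item $R$ and $R'$ both have width at least $2$.
\end{enumerate}
Moreover, $w(P)\ge8$.
\end{lem}
\begin{proof}
Among the dominant factors of all components of $P$ and $Q$, choose one, $G$, of largest degree. Since $G$ is irreducible and divides $F_P=F_Q$, it divides $F_{P_1}$ and $F_{Q_1}$ for some components $P_1$ of $P$ and $Q_1$ of $Q$. The dominant factor of a component has larger degree than each of its other irreducible factors. So, by the choice of $G$, it is the dominant factor of both $P_1$ and $Q_1$. Now Proposition~\ref{size} gives (a).

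Write $F_{P_1}=GH$ and $F_{Q_1}=GH'$. The polynomials $H$ and $H'$ are distinct and have the same degree. So neither equals $1$, which proves (b).

Let $R$ and $R'$ consist of the remaining components. Then $\#R=\#R'$ and
\begin{equation}\label{HR}
H\,F_R=H'\,F_{R'}.
\end{equation}
Since $H\ne H'$, we have $F_R\ne F_{R'}$, and in particular $R$ and $R'$ are nonempty. Suppose that $R$ is a chain. Then $F_R$ is irreducible. It is different from $F_{R'}$ and has the same degree, so~\eqref{HR} shows that it divides $H'$. With $E=GH'/F_R$, we have $F_{Q_1}=EF_R$ and $F_{P_1}=EF_{R'}$. Proposition~\ref{chain} forces $R'$ to be a chain, contradicting $F_R\ne F_{R'}$. By symmetry, $R'$ is not a chain either. This proves (c).

Finally, suppose that $w(P)\le7$, and note that $w(Q)=w(P)$. By (b) and Corollary~\ref{irr}, both $P_1$ and $Q_1$ have width at least $4$. So $R$ and $R'$ have width at most $3$, and the polynomials of their components are irreducible. By hypothesis, it follows that $F_R$ and $F_{R'}$ are coprime. So $F_{R'}$ divides $H$ by~\eqref{HR}, and Theorem~\ref{div} gives $w(P_1)\ge w(R')+4$. Using (c), we obtain
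$$
w(P)=w(P_1)+w(R)\ge w(R')+4+w(R)\ge8,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $F_P=F_Q$, and so $\#P=\#Q$. We induct on this number, the case of a point being trivial.

First suppose that $P$ is connected. By Lemma~\ref{count}, the posets $P$ and $Q$ have the same cuts. If $P=A\oplus B$ with $\#A=a$, then by~\eqref{rec} the terms of $F_P$ whose degree in $t$ is less than $a$ sum to $F_A$, and the others sum to $t^a(F_B-1)$. The same holds for $Q$. So corresponding blocks of $P$ and $Q$ have equal polynomials. They are isomorphic by induction, and hence $P\cong Q$.

Now suppose that $P$ is disconnected, and hence tame. Whenever a component of $P$ and a component of $Q$ have the same polynomial, they are isomorphic by induction, and we delete both. Continue as long as possible. The two remaining posets have equal polynomials, and we are done if they are empty. If not, Lemma~\ref{match} applies to them. Its last assertion rules out~\ref{T1}. Part (b) and Corollary~\ref{irr} rule out~\ref{T3}. If~\ref{T2} held, then $P_1$ and $R$ would be the two components of $P$. But neither is a chain, by (b) and (c). This contradicts tameness and completes the proof.
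\end{proof}

\section{Comments and open questions}

\subsection{A smallest counterexample}

The proof of Theorem~\ref{main} shows that a counterexample to Conjecture~\ref{GMconj} with the fewest elements satisfies the hypothesis of Lemma~\ref{match}. So it would contain two connected posets of equal size whose polynomials are distinct but share an irreducible factor of more than half their degree. A positive answer to the following would therefore settle the conjecture.

\begin{question}
Does the dominant factor of a connected series-parallel poset $P$ determine $F_P$?
\end{question}

In width $8$, the proof of Lemma~\ref{match} leaves only two possibilities for a smallest counterexample. Either one of the two posets consists of two components of width $4$, or $P_1$ and $Q_1$ have width $6$ while $R$ and $R'$ have width $2$.

\subsection{Irreducibility}

We know of no connected series-parallel $P$ for which $F_P$ is reducible. If $w(P)=4$, then Theorem~\ref{div} excludes a factor of width $1$. So the only possible factorization is $F_P=GH$ with both factors irreducible of width $2$, and neither can be the polynomial of a series-parallel poset. Our argument stops here because $L_H$ need not have nonnegative coefficients.

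\begin{question}
Is $F_P$ irreducible for every connected series-parallel poset of width $4$?
\end{question}

\subsection{Larger gaps in width}

Lemmas~\ref{neg} and~\ref{pos} use only the values of $K_E$ at $x=0$ and $x=t-1$. These determine $L_E$ when $w(E)\le3$, which is the source of the constant $4$ in Theorem~\ref{div}. Going further by this method would require sign conditions on the derivatives of $K_E$ at the same two points.

\begin{question}
Can the polynomial of a connected series-parallel poset ever be divisible by that of a smaller nonempty one? Can it be divisible by that of a shorter chain?
\end{question}

\end{document}
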